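# A short proof of the Barbour–Brightwell–Luczak concentration inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Brightwell and Luczak proved a Bernstein-type inequality for a function of a Markov chain at a fixed time, on the event that the chain stays in a good set. We prove it by a direct induction on the tail probability, using only the Markov property and the exponential series. The proof also improves their constant $4/3$ to the optimal $2/3$. The same induction, run over the number of jumps, proves their continuous-time theorem without stochastic calculus.

## 1. The theorem

Let $(X_s)$ be a Markov chain on a countable set $S$, in either of two settings.

* **Discrete time.** Here $s\in\{0,1,2,\dots\}$, and $K$ is the transition matrix.
* **Continuous time.** Here $s\in[0,\infty)$, and the chain is stable, conservative and non-explosive. We write $K(x,y)$ for the rate of jumps from $x$ to $y\ne x$, and put $K(x,x)=0$ and $q_x=\sum_yK(x,y)<\infty$.

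Fix a set $G\subseteq S$ and a function $f:S\to\mathbb R$ with $\mathbb E_x|f(X_s)|<\infty$ for all $x$ and $s$. Put
$$
f_s(x)=\mathbb E_xf(X_s),\qquad A_t=\{X_s\in G\text{ for all }0\le s<t\}.
$$
In particular, $A_0$ is the sure event.

**Theorem.** *Let $\beta>0$ and $\alpha_s\ge0$, with $s\mapsto\alpha_s$ locally integrable in continuous time. Suppose that, for all $s$ and all $x\in G$,*
$$
|f_s(y)-f_s(x)|\le\beta\quad\text{whenever }K(x,y)>0, \tag{H1}
$$
$$
\sum_yK(x,y)\bigl(f_s(y)-f_s(x)\bigr)^2\le\alpha_s. \tag{H2}
$$
*Put $a_t=\sum_{s=0}^{t-1}\alpha_s$ in discrete time and $a_t=\int_0^t\alpha_s\,ds$ in continuous time. Then, for all $x_0\in G$, all $t$ and all $m>0$,*
$$
\mathbb P_{x_0}\bigl(|f(X_t)-f_t(x_0)|\ge m,\ A_t\bigr)\le 2\exp\Bigl(-\frac{m^2}{2a_t+2\beta m/3}\Bigr). \tag{1}
$$

### Previous results

The discrete-time statement, with $4\beta m/3$ in place of $2\beta m/3$, is the main result of Barbour, Brightwell and Luczak [1, Theorem 2.1]. The continuous-time statement is [1, Theorem 3.1], where it is also assumed that $\sup_{x\in G}q_x<\infty$ and that $\alpha$ is continuous. The case $m=0$, allowed there, is trivial.

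These theorems extend results of Luczak [7] and Ollivier [10] for Lipschitz functions of contracting chains. Joulin [5, 6] had proved related continuous-time bounds under curvature assumptions. The only proofs of the general statements that I know are those in [1]. They rest on martingale inequalities of Freedman's type [4], drawing on McDiarmid [8] in discrete time and on van de Geer [11] in continuous time.

### What is new

1. Section 2 is a complete proof of the main theorem of [1]. It uses no martingale or stopping time and quotes no concentration inequality.
2. The proof halves the constant $4/3$. Section 4 shows that the resulting constants are optimal.
3. Section 3 obtains the continuous-time theorem from the same comparison function, without the two extra assumptions. The authors of [1] remark that it is perhaps surprising that their two different methods give nearly the same bound. Here one method gives exactly the same bound.

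The ingredients are classical. Iterating a one-step exponential estimate along the functions $f_s$ is Ollivier's method for positively curved chains [10, Theorem 33 and Lemma 38]; see also [3]. Uncentred second moments, combined with $1+u\le e^u$, appear in the proof of Bennett's inequality for independent sums in [2, Theorem 2.9]. Induction on the number of jumps is Feller's argument for the minimal solution of the backward equation; see [9, §2.8]. The contribution is to show that these suffice for the full localised theorems of [1].

## 2. Proof in discrete time

The hypotheses are unchanged when $f$ is replaced by $-f$. So it suffices to bound the upper tail by half the right side of (1).

**Constants.** Put
$$
r=f_t(x_0)+m,\qquad h=\frac{m}{a_t+\beta m/3},\qquad c=\sum_{n\ge2}\frac{h^n\beta^{n-2}}{n!}.
$$
Comparing series term by term gives
$$
e^{hz}\le1+hz+cz^2\qquad\text{for }|z|\le\beta. \tag{2}
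$$
Each term of the series for $c$ is at most $h\beta/3$ times the previous one, so $(1-h\beta/3)\,c\le h^2/2$. Since $1-h\beta/3=ha_t/m$, this says that $ca_t\le hm/2$.

**The claim.** Define
$$
p_s(x)=\mathbb P_x\bigl(f(X_s)\ge r,\ A_s\bigr),\qquad v_s(x)=\exp\bigl(h(f_s(x)-r)+ca_s\bigr).
$$
We claim that
$$
p_s(x)\le v_s(x)\qquad\text{for all }s\text{ and all }x\in S. \tag{3}
$$
This proves the theorem, because
$$
v_t(x_0)=e^{-hm+ca_t}\le e^{-hm/2}=\exp\Bigl(-\frac{m^2}{2a_t+2\beta m/3}\Bigr).
$$

**Induction on $s$.** We have $p_0=\mathbf 1_{\{f\ge r\}}\le e^{h(f-r)}=v_0$. Suppose that $p_s\le v_s$. If $x\notin G$, then $p_{s+1}(x)=0$. If $x\in G$, put $D=f_s(X_1)-f_s(x)$. Under $\mathbb P_x$, the hypotheses and the Markov property give
$$
|D|\le\beta,\qquad \mathbb E_xD^2\le\alpha_s,\qquad \mathbb E_xD=f_{s+1}(x)-f_s(x).
$$
Using in turn the Markov property, the induction hypothesis, (2) and $1+u\le e^u$, we get
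$$
\begin{aligned}
p_{s+1}(x)=\mathbb E_x\,p_s(X_1)
&\le v_s(x)\,\mathbb E_xe^{hD}\\
&\le v_s(x)\,(1+h\,\mathbb E_xD+c\alpha_s)\\
&\le v_s(x)\,e^{h\mathbb E_xD+c\alpha_s}=v_{s+1}(x).\qquad\blacksquare
\end{aligned}
$$

## 3. Proof in continuous time

Keep the definitions of $r,h,c,p_s$ and $v_s$. Again it suffices to prove (3). Write $Kg(x)=\sum_yK(x,y)g(y)$.

Let $x\in G$. Conditioning on the time and destination of the first jump gives
$$
f_s(x)=e^{-q_xs}f(x)+\int_0^se^{-q_x(s-u)}Kf_u(x)\,du.
$$
The sum and the integral converge absolutely, because the same identity for $|f|$ has a finite left side. Hence $s\mapsto f_s(x)$ is absolutely continuous on bounded intervals, and so is $s\mapsto v_s(x)$. Moreover, for almost every $s$,
$$
\partial_sf_s(x)=\sum_yK(x,y)\bigl(f_s(y)-f_s(x)\bigr).
$$
By (2), (H1) and (H2), it follows that, for almost every $s$,
$$
\begin{aligned}
Kv_s(x)-q_xv_s(x)&=v_s(x)\sum_yK(x,y)\bigl(e^{h(f_s(y)-f_s(x))}-1\bigr)\\
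&\le v_s(x)\bigl(h\,\partial_sf_s(x)+c\alpha_s\bigr)=\partial_sv_s(x).
\end{aligned}
$$
Equivalently, $e^{q_xs}Kv_s(x)\le\partial_s\bigl(e^{q_xs}v_s(x)\bigr)$. Integrating gives
$$
e^{-q_xs}v_0(x)+\int_0^se^{-q_x(s-u)}Kv_u(x)\,du\le v_s(x)\qquad(x\in G). \tag{4}
$$

**Induction on the number of jumps.** Put
$$
p_s^{(n)}(x)=\mathbb P_x\bigl(f(X_s)\ge r,\ A_s,\ \text{fewer than }n\text{ jumps in }[0,s]\bigr).
$$
We show by induction on $n$ that $p^{(n)}_s(x)\le v_s(x)$ for all $s$ and $x$. For $n=0$ the left side is zero. Assume the inequality for $n$.

If $x\notin G$, then $p_s^{(n+1)}(x)=0$ for $s>0$, while $p_0^{(n+1)}(x)=p_0(x)\le v_0(x)$. If $x\in G$, conditioning on the first jump gives
$$
p_s^{(n+1)}(x)=e^{-q_xs}p_0(x)+\int_0^se^{-q_x(s-u)}Kp^{(n)}_u(x)\,du.
$$
This is at most $v_s(x)$, by $p_0\le v_0$, the induction hypothesis and (4).

Since the chain does not explode, $p_s^{(n)}(x)\uparrow p_s(x)$ as $n\to\infty$. This proves (3). $\blacksquare$

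## 4. Sharpness

This section is not needed for the theorem. Let $H(u)=(1+u)\log(1+u)-u$.

**Bennett's form.** Both proofs of (3) are valid for every $h>0$, with $c=(e^{h\beta}-1-h\beta)/\beta^2$. If $a_t>0$, take $h=\beta^{-1}\log(1+\beta m/a_t)$. In both settings, the right side of (1) can then be replaced by
$$
2\exp\Bigl(-\frac{a_t}{\beta^2}\,H\Bigl(\frac{\beta m}{a_t}\Bigr)\Bigr).
$$

**Proposition.** *Suppose that, in either setting, the theorem holds with denominator $Ca_t+C'\beta m$ in (1), for absolute constants $C>0$ and $C'\ge0$. Then $C\ge2$, and if $C=2$ then $C'\ge2/3$.*

*Proof.* Take $S=G=\{0,1,2,\dots\}$, $f(x)=x$, $x_0=0$ and $\lambda>0$. In continuous time, run a Poisson process of rate $1$ until time $t=\lambda$. In discrete time, run for $t>\lambda$ steps the chain that moves up by one with probability $\lambda/t$ and otherwise stays put. In both cases the hypotheses hold with $\beta=1$ and $a_t=\lambda$.

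Let $t\to\infty$ in the discrete case. In either case we find that a Poisson variable $N$ of mean $\lambda$ satisfies
$$
\mathbb P\bigl(N\ge(1+u)\lambda\bigr)\le2\exp\Bigl(-\frac{\lambda u^2}{C+C'u}\Bigr)\qquad(u>0).
$$
For fixed $u$ and $\lambda\to\infty$, Stirling's formula gives
$$
\log\mathbb P\bigl(N=\lceil(1+u)\lambda\rceil\bigr)=-\lambda H(u)+O(\log\lambda).
$$
Therefore $C+C'u\ge u^2/H(u)$ for every $u>0$. As $u\downarrow0$, the right side is $2+2u/3+O(u^2)$, which gives both assertions. $\blacksquare$

## 5. Comparison with the earlier proofs

The discrete-time proof in [1] has three stages.

1. It forms the Doob martingale $f_{t-s}(X_s)$ and bounds its conditional variances and its increments.
2. It proves a localised Freedman inequality [1, Lemma 2.2]. This imports two lemmas from [8]: an exponential moment bound for centred variables, and a product bound involving an indicator and essential suprema.
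3. It optimises the exponent and quotes the inequality $H(u)\ge u^2/(2+2u/3)$.

One can shorten that text by stopping the martingale when the chain leaves $G$ and quoting Freedman's theorem [4]. This moves the last two stages into a citation, and it still gives $4/3$. Section 2 avoids the work for three reasons.

* **The good set is handled by the induction.** The quantity $p_{s+1}$ vanishes outside $G$, so no localisation lemma is needed.
* **The increment is never centred.** The hypotheses concern $D$, whereas the martingale increment is $D-\mathbb E_xD$. The latter is close to $2\beta$ if $D$ takes the value $\beta$ but is usually $-\beta$. This is the source of the constant $4/3$. We apply (2) to $D$ itself, and the linear term is exactly what turns $f_s$ into $f_{s+1}$.
* **No optimisation is needed.** One explicit value of $h$ gives the stated exponent.

In continuous time, [1] first proves that $f_s(x)$ is continuously differentiable in $s$. It then computes a predictable quadratic variation, estimates a compensator, and invokes the exponential supermartingale of [11]. Section 3 replaces these steps by conditioning on the first jump and integrating one scalar differential inequality.
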